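# Solution of $Q^2$ evolution equations for fragmentation functions with an asymptotically minimal grid

Claude

*Autonomous unpublished manuscript*

## Abstract

Predictions for identified hadrons at high energies require fragmentation functions at many scales $Q^2$. They are obtained from the timelike DGLAP equations, usually on a grid in the energy fraction $x$, and the accuracy is judged by comparing grids. In this work, a grid method is given together with a proof of its accuracy on the whole interval $0<x<1$. For the usual input parametrizations and $n$ points per parton, the weighted maximum error is at most $C\exp(-\gamma n/\ln n)$, where $\gamma$ can be any number below $\pi^2/4$. The bound holds for the coupled quark-gluon system in the leading order (LO), next-to-leading order (NLO) and next-to-next-to-leading order (NNLO). We also prove that no deterministic algorithm using $n$ linear measurements per parton reaches a larger $\gamma$ for superpositions of the functions $x^\alpha(1-x)^\beta$. The number of values per parton that is necessary and sufficient for an error $\varepsilon$ is therefore $(4/\pi^2+o(1))\ln(1/\varepsilon)\ln\ln(1/\varepsilon)$. All results are analytical, and no numerical tests are reported.

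## ALGORITHM SUMMARY

*Nature of problem:* Timelike DGLAP evolution of all quark, antiquark and gluon fragmentation functions, with no lower cut on $x$.

*Solution method:* Collocation on a double exponential grid, with oversampled sinc interpolation and a trapezoidal rule for the convolutions. Only $x$-space splitting functions and point values of the input are used.

*Restrictions:* The input must satisfy the analyticity condition of Sec. 2. Heavy quarks enter at their thresholds, with or without NLO matching. Two-loop matching is not treated.

*Operation count:* For weights independent of $Q^2$, $O(n^4)$ once for the matrices and $O(n^3)$ for each evolution.

## 1. Introduction

Fragmentation functions (FFs) are fitted at a low scale and used at much higher ones. Every global analysis therefore needs a numerical solution of the DGLAP equations [2]. Hirai and Kumano [1] supplied an LO and NLO code that combines Euler steps in $\ln Q^2$ with Gauss-Legendre quadrature. Their examples cover $x\ge0.01$, and their tests show a loss of reliability at $x>0.9$.

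More accurate methods are now available. HOPPET, QCDNUM and APFEL use piecewise polynomials [3], and timelike evolution has been benchmarked through NNLO [4]. PEGASUS and EKO work with Mellin moments [5]. Chebyshev collocation, as in ChiliPDF, reaches very high precision with fewer than a hundred points [6]. There are also semi-analytical expansions in $x$ space [7]. The accuracy of these methods has been established by numerical comparisons. We know of no proved convergence rate for them on the whole interval, and of no result on how many points are really needed.

The obstacle to fast convergence is the endpoint behavior. Near $x=1$, an evolved FF contains noninteger powers of $u=\ln(1/x)$ that change with $Q^2$, multiplied by functions of $\ln u$. Even for a single noninteger power $u^\mu$, polynomials of degree $n$ have an error of order $n^{-2\mu}$ [8]. Piecewise polynomials with free knots, free degrees and $n$ coefficients cannot improve on $\exp(-C\sqrt n)$ [9].

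In this work, we construct a method with the error $\exp(-\gamma n/\ln n)$, and we show that its constant $\gamma\to\pi^2/4$ is the best possible. Three facts about the DGLAP equations are proved for this purpose.

1. The evolution preserves analyticity in a spiral region that winds infinitely often around $x=1$.
2. The collocation equations amplify errors by at most a power of $n$, although the plus distribution is an unbounded operator.
3. The smoothing produced by the evolution is too weak to reduce the required number of input values at leading order.

The approximation tools are known. The double exponential transformation is due to Takahasi and Mori [10], and modified maps are discussed in Ref. [11]. Sinc methods and their oversampled versions are classical [12]. Sugihara proved the rate $\exp(-cn/\ln n)$ and its near optimality for functions that decay double exponentially in a strip [13]. The closest convergence theorems known to us concern sinc collocation for Volterra equations with bounded kernels [14]. Mixtures of powers from a bounded range were studied by Zhao and Serkh [15]. The exponentiation of the soft part of the kernel goes back to Dokshitzer [2], and an $x$-space version is given in Ref. [16].

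This paper is arranged as follows. The input functions are specified in Sec. 2 and the equations in Sec. 3. The method is defined in Sec. 4, and its use is outlined in Sec. 5. The theorems are stated and proved in Sec. 6, and a summary is given in Sec. 7.

## 2. Fragmentation functions

Let $t=\ln Q^2$ lie in a finite interval $[t_0,t_1]$. The FFs are denoted by $D_i(x,t)$ with $i=1,\dots,m$, where $m=11$ for the gluon and five flavors. The input of Ref. [1] is proportional to $x^{\alpha_i}(1-x)^{\beta_i}$. We allow superpositions

$$
D_i(x,t_0)=x^{\alpha_i}(1-x)^{\beta_i}\int_{p,q\ge0}x^p(1-x)^q\,d\mu_i(p,q),\qquad \int R_0^{\,p+q}\,d|\mu_i|\le1 . \tag{1}
$$

Here, $\alpha_i\in\mathbb R$, $\beta_i>0$ and $R_0\ge2$ are fixed. Up to normalization, Eq. (1) includes the finite sums used in global fits, such as polynomials in $\sqrt x$ times the basic form. The set of inputs (1) with nonnegative measures $\mu_i$ is called $\mathcal B$.

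The method needs only an analyticity property. Put $u=\ln(1/x)$ and $f_i(u,t)=D_i(e^{-u},t)$. For $0<\Theta<\pi/2$, define a region on the Riemann surface of $\ln u$ by

$$
\Sigma_\Theta=\{|\arg u|<\Theta\}\ \cup\ \{|u|<\tfrac12,\ |\arg u|<\tan\Theta\,\ln(1/|u|)\}. \tag{2}
$$

It is the union of a sector and a spiral region. If $u\in\Sigma_\Theta$, then $\xi u\in\Sigma_\Theta$ for $0<\xi\le1$. We fix $\sigma>1$ and write

$$
\rho_\beta(u)=\min(|u|,1)^{\beta}\,e^{\sigma|u|c(u)},\qquad c(u)=\cos\min(|\arg u|,\Theta).
$$

In the sector, $|u|c(u)=\operatorname{Re}u$.

**Condition (I).** Each $f_i(\cdot,t_0)$ is analytic in $\Sigma_\Theta$, and $|f_i(u,t_0)|\le C_0\,\rho_{\beta_i}(u)$ there, with $\beta_i>0$.

The inputs (1) satisfy (I) for every $\Theta<\pi/2$, provided that $\sigma\ge-\alpha_i$ for all $i$. Indeed, in the sector we have $|x|\le1$ and $|1-x|\le\min(|u|,2)$. In the spiral region we have $1/2<|x|<2$ and $|1-x|\le2|u|$. Hence $|x^p(1-x)^q|\le2^{p+q}$ everywhere, and the prefactor is bounded by a multiple of $\rho_{\beta_i}$.

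## 3. $Q^2$ evolution equations

We absorb the coupling constant and the transposition of the timelike splitting matrix into the kernel. The equations are then

$$
\partial_tD_i(x,t)=\sum_j\int_x^1\frac{dz}{z}P_{ij}(z,t)\,D_j(x/z,t),\qquad
P_{ij}=\delta_{ij}\Big[\frac{A_i}{(1-z)_+}+B_i\,\delta(1-z)\Big]+R_{ij}(z). \tag{3}
$$

The part $R_{ij}$ is integrable at $z=1$. Between thresholds, $A_i$, $B_i$ and $R_{ij}$ are polynomials in $\alpha_s(t)$.

Heavy quarks are treated as in Ref. [1]. Their rows and columns of $P$ vanish below the threshold, so that their inputs are simply stored until then. At $Q=m_c$ or $m_b$, the NLO matching condition [17] adds a convolution of $D_g$ to the heavy-quark functions. This operation is exactly the evolution over an inserted interval of unit length, with $A_i=B_i=0$ and with the matching kernel as the only nonzero part of $R$. It is therefore included in what follows.

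In the variable $u$, the convolution with $1/(1-z)_+$ equals

$$
f(u)\ln(1-e^{-u})+\int_0^u\frac{f(u-v)-e^{-v}f(u)}{1-e^{-v}}\,dv .
$$

Using $\int_0^u[v^{-1}-(e^v-1)^{-1}]\,dv=\ln u-\ln(1-e^{-u})$, we rewrite Eq. (3) as

$$
\partial_tf_i=A_i\,Lf_i+B_if_i+\sum_jK_{ij}*f_j , \tag{4}
$$

where $(K*f)(u)=\int_0^uK(v)f(u-v)\,dv$ and

$$
Lf(u)=f(u)\ln u+\int_0^u\frac{f(u-v)-f(u)}{v}\,dv,\qquad
K_{ij}(v)=R_{ij}(e^{-v})+\delta_{ij}A_i\Big[\frac1{1-e^{-v}}-\frac1v\Big].
$$

The Mellin moments are the Laplace transforms $\hat f(\zeta)=\int_0^\infty e^{-\zeta u}f(u)\,du$. They obey

$$
\partial_t\hat f=\big[-A\,(\ln\zeta+\gamma_E)+B+\hat K(\zeta)\big]\hat f , \tag{5}
$$

where $A$ and $B$ are diagonal matrices and $\gamma_E$ is Euler's constant. By the exact solution we mean the function whose moments solve Eq. (5).

**Condition (K).** The coefficients satisfy $A_i(t)\ge0$. For every $\Theta<\pi/2$, the coefficient of each power of $\alpha_s$ in $K_{ij}$ is analytic in $\Sigma_\Theta$. For every $\eta>0$ and $\sigma_0>1$, it is bounded there by a multiple of

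$$
\min(|v|,1)^{\kappa_{ij}-1-\eta}\,e^{\sigma_0|v|c(v)} ,
$$

where the $\kappa_{ij}\ge1$ are fixed integers.

The Appendices show that (K) holds with $\kappa_{ij}=1$ for the $\overline{\rm MS}$ kernels through NNLO. A larger $\kappa_{ij}$ is allowed for an off-diagonal kernel that vanishes at $z=1$.

## 4. Numerical method for solving $Q^2$ evolution equations

First, the endpoint behavior is divided out. We choose $a>\sigma$ and write

$$
f_i=W_i\,g_i,\qquad W_i=x^{-a}(1-x)^{b_i(t)}=e^{au}(1-e^{-u})^{b_i(t)} . \tag{6}
$$

**Condition (E).** The exponents $b_i(t)$ are continuous and piecewise $C^1$. For some $0<\eta\le\frac12$,

$$
0\le b_i(t_0)\le\beta_i-\eta,\qquad 0\le b_i'\le A_i,\qquad b_i-b_j\le\kappa_{ij}-\eta\ \text{ whenever }K_{ij}\ne0 .
$$

The simplest choice is a common constant $b$ with $0\le b<\min_i\beta_i$. Running exponents give a better bound at large $x$, as shown in Sec. 6.6.

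With $v=u\xi$ and $u'=u(1-\xi)$, Eq. (4) becomes $\partial_tg_i=Z_ig_i+(\mathcal Tg)_i$, where

$$
Z_i(u)=A_i\ln u+B_i-b_i'\ln(1-e^{-u}),
$$

$$
(\mathcal Tg)_i(u)=\int_0^1d\xi\,\Big\{\frac{A_i}{\xi}\Big[\frac{W_i(u')}{W_i(u)}g_i(u')-g_i(u)\Big]+u\sum_jK_{ij}(v)\frac{W_j(u')}{W_i(u)}g_j(u')\Big\}. \tag{7}
$$

Second, the grid is defined through a new variable $w$:

$$
y=\ln\frac{x}{1-x}=w+\lambda\sinh w,\qquad w_k=kh,\qquad h=\frac{\ln(N/\lambda)}{N},\qquad |k|\le N . \tag{8}
$$

Here, $0<\lambda\le1$ and $N\ge3$, and the number of points is $n=2N+1$. The corresponding points $u_k$ satisfy $|\ln u_k|=O(N)$ and $u_k=O(N)$. We regard $g_i$ as a function of $u$ or of $w$, as convenient.

Third, grid values $G_{ik}$ are interpolated by

$$
(\mathcal IG)_i(w)=\sum_{|k|\le N}G_{ik}\,S(w/h-k),\qquad S(z)=\operatorname{sinc}(z)\operatorname{sinc}(\vartheta z), \tag{9}
$$

where $\operatorname{sinc}z=\sin(\pi z)/(\pi z)$ and $0<\vartheta<1$. The second factor makes $S$ and $S'$ decay as $z^{-2}$. Consequently,

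$$
\sup_z\sum_{k\in\mathbb Z}\big(|S(z-k)|+|S'(z-k)|\big)<\infty . \tag{10}
$$

Fourth, the integral in Eq. (7) is replaced by

$$
\int_0^1F(\xi)\,d\xi\ \longrightarrow\ \frac1N\sum_{|l|\le N^2}\xi_l(1-\xi_l)F(\xi_l),\qquad \xi_l=\frac1{1+e^{-l/N}} . \tag{11}
$$

The resulting operator is called $\mathcal T_N$. The method consists of the $mn$ ordinary differential equations

$$
\frac{dG_{ik}}{dt}=Z_i(u_k)\,G_{ik}+(\mathcal T_N\mathcal IG)_i(u_k),\qquad G_{ik}(t_0)=g_i(u_k,t_0), \tag{12}
$$

which we abbreviate as $G'=M(t)G$. The output is $D_i^{(n)}=W_i\,(\mathcal IG)_i$.

## 5. How to run the $Q^2$ evolution

There are three steps.

1. Choose $a$, $b_i$, $\lambda$, $\vartheta$ and $N$, and assemble $M$ from Eqs. (7)–(11). For constant $b_i$, one matrix is needed for each power of $\alpha_s$ and each flavor interval.
2. Evaluate the input at the $n$ grid points and integrate Eq. (12), for example as in Sec. 6.5.
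3. Obtain the FFs at any $x$ from Eqs. (6) and (9).

The convergence rate is governed by a number $d>0$ for which there is a $w_*\ge2$ with

$$
d+e^{-w_*}<\Theta,\qquad d\,(1+\lambda\cosh w_*)<\Theta . \tag{13}
$$

Every $\lambda$ admits some $d$, and every $d<\Theta$ is admitted if $\lambda$ is small enough. For the inputs (1), one may take $\Theta=1.55$, $w_*=2$, $\lambda=0.1$ and $d=1.1$. This choice does not depend on the perturbative order, the hadron or the range of $Q^2$.

## 6. Results

Below, $C$ and $c$ are positive constants that may change from line to line. They may depend on the kernels, the range of $Q^2$ and the fixed parameters. They do not depend on $N$, $x$, $t$ or the particular input satisfying (I).

**Theorem 1.** *Assume (I), (K), (E) and Eq. (13). Then, for all $0<x<1$ and $t_0\le t\le t_1$,*

$$
|D_i(x,t)-D_i^{(n)}(x,t)|\le C N^{C}\exp\Big[-\frac{(1-\vartheta)\pi d\,N}{\ln(N/\lambda)}\Big]\,x^{-a}(1-x)^{b_i(t)} . \tag{14}
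$$

*For every $\gamma<\pi\Theta/2$, one can thus choose $\lambda$ and $\vartheta$ so that the error is at most $Ce^{-\gamma n/\ln n}\,W_i$. For the inputs (1), every $\gamma<\pi^2/4$ is allowed.*

If $\alpha_i>-2$, one may take $a<2$. Equation (14) then also bounds the error of the energy fractions $\int_0^1xD_i\,dx$.

For the converse, errors at $t_1$ are measured by $\|D\|=\max_i\sup_xx^a|D_i(x)|$. A linear measurement is any real linear functional of the input, such as a point value or the real part of a Mellin moment.

**Theorem 2.** *Assume (K), and let $a>\max_i(1,-\alpha_i)$. Consider a deterministic algorithm with either of the following properties:*

*(a) it uses fewer than $mn$ linear measurements of the input, which may be chosen adaptively and processed nonlinearly;*

*(b) its output always lies in one fixed linear space of dimension less than $mn$.*

*Then its worst error over $\mathcal B$ is at least $\exp[-(\pi^2/4+o(1))\,n/\ln n]$, where $o(1)$ does not depend on the algorithm.*

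Our method uses $mn$ point values, and its output lies in a space of dimension $mn$. Solving both bounds for $n$ gives the following result.

**Corollary.** *As $\varepsilon\to0$, the smallest number of values per parton that guarantees the error $\varepsilon$ on $\mathcal B$ is*

$$
n(\varepsilon)=\Big(\frac4{\pi^2}+o(1)\Big)\ln\frac1\varepsilon\,\ln\ln\frac1\varepsilon .
$$

For the proofs, fix $1<\sigma_0<\sigma$ and put $\nu_{ij}=\max(\frac12,b_i-b_j)$. Conditions (K) and (E) give

$$
|K_{ij}(v,t)|\le C\min(|v|,1)^{\nu_{ij}-1}e^{\sigma_0|v|c(v)} . \tag{15}
$$

### 6.1 Analytic continuation of the evolved functions

**Lemma 1.** *The exact solution $f_i(\cdot,t)$ is analytic in $\Sigma_\Theta$, and $|f_i(u,t)|\le C\rho_{b_i(t)+\eta}(u)$. It satisfies Eq. (4) at every $u>0$.*

*Proof.* For $s>0$, let

$$
I^sf(u)=\frac{u^s}{\Gamma(s)}\int_0^1(1-\xi)^{s-1}f(u\xi)\,d\xi ,
$$

and let $I^0$ be the identity. This operator multiplies $\hat f$ by $\zeta^{-s}$. The diagonal part of Eq. (5) therefore has the propagator

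$$
U_i(t,t')=\exp\Big(\int_{t'}^tB_i-\gamma_Es\Big)I^s,\qquad s=\int_{t'}^tA_i\ge0 .
$$

Both $I^sf$ and $K*f=u\int_0^1K(u\xi)f(u(1-\xi))\,d\xi$ involve only the segment from $0$ to $u$. They therefore preserve analyticity in $\Sigma_\Theta$.

Suppose that $|f|\le\rho_\beta$, and put $r=|u|$. Because $s$ is real, $|u^s|=r^s$ on every sheet. Hence

$$
|I^sf(u)|\le e^{\sigma rc(u)}\times
\begin{cases}
r^{\beta+s}\,\Gamma(\beta+1)/\Gamma(\beta+s+1), & r\le1,\\
(\sigma\cos\Theta)^{-s}, & r\ge1 .
\end{cases}
$$

Thus $|I^sf|\le C\rho_{\beta+s}$ for bounded $\beta$ and $s$. From Eq. (15),

$$
|K_{ij}*f|\le C\rho_\beta(u)\int_0^r\min(r',1)^{\nu_{ij}-1}e^{-(\sigma-\sigma_0)r'\cos\Theta}\,dr'\le C\rho_{\beta+\nu_{ij}}(u). \tag{16}
$$

Now define

$$
f^{(0)}(t)=U(t,t_0)f(t_0),\qquad f^{(k+1)}(t)=\int_{t_0}^tU(t,t')\,K(t')*f^{(k)}(t')\,dt' .
$$

We have $b_i(t)\le b_i(t')+s$ and $b_i\le b_j+\nu_{ij}$, and $\rho_\beta$ is nonincreasing in $\beta$. Induction gives

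$$
|f_i^{(k)}(u,t)|\le \frac{C^{k+1}(t-t_0)^k}{k!}\,\rho_{b_i(t)+\eta}(u).
$$

The sum over $k$ is therefore analytic and obeys the stated bound. For $\operatorname{Re}\zeta>\sigma$, its Laplace transform is the Dyson series of Eq. (5), so the sum is the exact solution.

For real $u$, Cauchy's estimate on a disk of radius $\frac12\sin\Theta\,\min(u,1)$ gives

$$
|f_i(u-v)-f_i(u)|\le C\rho_{b_i+\eta}(u)\,\frac{|v|}{\min(u,1)} \tag{17}
$$

for complex $v$ with $|v|\le\frac14\sin\Theta\,\min(u,1)$. It follows that $Lf_i$ is continuous and bounded by $C\rho_{b_i+\eta}(u)(1+|\ln u|)$. The two sides of Eq. (4), integrated over $t$, are then continuous in $u$ and have the same Laplace transform. Hence they are equal. ∎

### 6.2 Dependence on the quadrature

**Lemma 2.** *For the exact solution, $|(\mathcal T-\mathcal T_N)g(u_k)|\le Ce^{-cN}$.*

*Proof.* Put $u=u_k$ and $\xi=1/(1+e^{-\tau})$. Equation (11) is the trapezoidal rule with step $1/N$, truncated at $|\tau|=N$, for

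$$
F(\tau)=\frac{1-\xi}{W_i(u)}\Big\{A_i[f_i(u-v)-f_i(u)]+\sum_jvK_{ij}(v)f_j(u-v)\Big\},\qquad v=u\xi .
$$

Let $|\operatorname{Im}\tau|\le\Theta/2$. Then $|\xi|\le\min(1,e^{\operatorname{Re}\tau})$ and $|1-\xi|\le\min(1,e^{-\operatorname{Re}\tau})$. The arguments of $\xi$ and $1-\xi$ are at most $\Theta/2$ in modulus, so $v$ and $u-v$ lie in the sector and $F$ is analytic. Lemma 1 gives

$$
|f_j(u-v)|\le C\min(u,1)^{b_j}e^{\sigma(u-\operatorname{Re}v)}\le CW_j(u).
$$

The first term in braces is at most $C(1+u)|\xi|\,W_i(u)$. This follows from Eq. (17) where that equation applies, and from the last bound elsewhere. By Eq. (15), the second term divided by $W_i(u)$ is at most

$$
C\max(|v|,1)\sum_j\Big[\frac{\min(|v|,1)}{\min(u,1)}\Big]^{\nu_{ij}}\le C(1+u)^{3/2}|\xi|^{1/2}.
$$

Therefore $|F(\tau)|\le CN^2e^{-|\operatorname{Re}\tau|/2}$ in the strip.

We use Theorem 5.1 of Ref. [18]. Suppose that $F$ is analytic for $|\operatorname{Im}\tau|<d_0$, tends to zero uniformly, and has $L^1$ norm at most $M_0$ on each horizontal line. Then the infinite trapezoidal rule with step $1/N$ has an error of at most $2M_0/(e^{2\pi d_0N}-1)$. In our case this is $CN^2e^{-\pi\Theta N}$, and the truncation adds $CN^2e^{-N/2}$. ∎

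### 6.3 Dependence on the $x$ grid

**Lemma 3.** *The exact $g_i$ is analytic in the strip $|\operatorname{Im}w|\le d$, and $|g_i|\le C\exp(-c\,e^{|\operatorname{Re}w|})$ there.*

*Proof.* On the real axis, $u=\ln(1+e^{-y})$ and $W_i=e^{(a-b_i)u-b_iy}$. We show that the continuation of $u(w)$ stays in $\Sigma_\Theta$.

Let $|\operatorname{Re}w|\le w_*$. Then $|\operatorname{Im}y|\le d(1+\lambda\cosh w_*)<\Theta$. In the representation $u=\int_0^\infty ds/(1+e^{y+s})$, the argument of the integrand is at most $|\operatorname{Im}y|$ in modulus. Thus $u$ lies in the sector, and $g_i$ is bounded on this compact set.

Now let $|\operatorname{Re}w|\ge w_*$. Then

$$
|\operatorname{Re}y|=|\operatorname{Re}w|+\lambda\cos(\operatorname{Im}w)\sinh|\operatorname{Re}w|\ge w_* .
$$

From $\sin|\operatorname{Im}w|\le\tan d\,\cos(\operatorname{Im}w)$, $\cosh\le1+|\sinh|$ and $1+\lambda\le w_*$, we obtain $|\operatorname{Im}y|\le\tan d\,|\operatorname{Re}y|$. The two ends are described by

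$$
\ln\frac1u=y-\ln\frac{\ln(1+e^{-y})}{e^{-y}}\quad(\operatorname{Re}w\ge w_*),\qquad
u=-y+\ln(1+e^{y})\quad(\operatorname{Re}w\le-w_*).
$$

In both formulas, the last term has modulus at most $1.2\,e^{-w_*}$. Since $|y|\ge2$, it changes the argument by at most $e^{-w_*}$.

By Eq. (13), the right end has $|\arg\ln(1/u)|<\Theta$ and $|u|<\frac12$, so it lies in the spiral region. Lemma 1 gives $|g_i|\le Ce^{-\eta\operatorname{Re}y}$ there. The left end lies in the sector, and there $|g_i|\le Ce^{-(a-\sigma)|\operatorname{Re}y|}$. Finally, $|\operatorname{Re}y|\ge\lambda\cos d\,\sinh|\operatorname{Re}w|$. ∎

We write $\|g\|_h=\max_i\sup_{w\in\mathbb R}(|g_i|+h|\partial_wg_i|)$, and $\mathcal Ig$ for the interpolant of the grid values of $g$.

**Lemma 4.** *With $\omega_0=(1-\vartheta)\pi/h$, the exact solution satisfies $\|g-\mathcal Ig\|_h\le Ce^{-d\omega_0}$.*

*Proof.* Let $\mathcal I_\infty$ denote Eq. (9) summed over all integers $k$. If $|\omega|\le\omega_0$, the function $z\mapsto e^{i\omega z}\operatorname{sinc}(\vartheta(w-z)/h)$ is square integrable and has its spectrum in $[-\pi/h,\pi/h]$. The sampling theorem at $z=w$ shows that $\mathcal I_\infty$ reproduces $e^{i\omega w}$ exactly. For all other $\omega$, Eq. (10) bounds the error in $\|\cdot\|_h$ by $C(1+h|\omega|)$.

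By Lemma 3 and a shift of the contour, the Fourier transform of $g_i$ in $w$ is bounded by $Ce^{-d|\omega|}$. Integration over $|\omega|>\omega_0$ gives $\|g-\mathcal I_\infty g\|_h\le Ce^{-d\omega_0}$.

The omitted grid values are at most $Ce^{-cN}$, because $e^{Nh}=N/\lambda$. By Eq. (10), they contribute $Ce^{-cN}$. This is at most $Ce^{-d\omega_0}$, because $\omega_0=o(N)$. ∎

### 6.4 Stability and proof of Theorem 1

The matrix $M$ has norm $O(N)$, so a direct estimate would allow errors to grow as $e^{CN}$. The next lemma shows that the large part of $M$ is diagonal and damps errors.

**Lemma 5.** *Every $g$ with $\|g\|_h\le1$ satisfies $|\mathcal T_Ng(u_k)|\le C\ln N$. The propagator of Eq. (12) from $t'$ to $t\ge t'$ is bounded by $N^{C(t-t')}$ in the maximum norm.*

*Proof.* Put $u=u_k$. Since $W_i$ increases with $u$, the square bracket in Eq. (7) is at most $2$ in modulus. We also have

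$$
|dw/du|\le|dy/du|\le1+1/u,\qquad 0\le\partial_u\ln W_i\le a+b_i/u,\qquad 1/h\le N .
$$

For $\xi\le\frac12$, the mean value theorem applied to $W_ig_i$ bounds the bracket by $CN(1+u)\xi\le CN^2\xi$. The contribution of the bracket to $\mathcal T_N$ is therefore at most

$$
\frac CN\sum_l\min\big(N^2e^{l/N},\,1,\,e^{-l/N}\big)\le C\ln N .
$$

For the other term, we use $W_j(u')/W_i(u)\le Ce^{-av}\min(u,1)^{-\nu_{ij}}$. Put $\bar v=\xi\max(u,1)$. Treating $u\le1$ and $u\ge1$ separately, Eq. (15) gives

$$
v\,|K_{ij}(v)|\,\frac{W_j(u')}{W_i(u)}\le C\min(\bar v^{1/2},\bar v^{-1/2}).
$$

This quantity is summed with the weights $(1-\xi_l)/N$. For $l>0$, we use $1-\xi_l\le e^{-l/N}$. For $l\le0$, we use $\frac12e^{l/N}\le\xi_l\le e^{l/N}$. The resulting geometric series are bounded independently of $u$ and $N$, which proves the first statement.

By Eq. (10), the matrix $\mathcal T_N\mathcal I$ then has maximum norm at most $C\ln N$. The remaining diagonal part is real and satisfies

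$$
Z_i(u_k)=(A_i-b_i')\ln u_k+b_i'\ln\frac{u_k}{1-e^{-u_k}}+B_i\le C\ln N ,
$$

because $0\le b_i'\le A_i$ and $u_k\le CN$. Variation of constants with respect to the diagonal part, followed by Gronwall's inequality, proves the second statement. ∎

*Proof of Theorem 1.* Let $E_{ik}=g_i(u_k,t)-G_{ik}(t)$. Then $E(t_0)=0$ and

$$
E'=ME+\big[(\mathcal T-\mathcal T_N)g+\mathcal T_N(g-\mathcal Ig)\big](u_k).
$$

By Lemmas 2, 4 and 5, the source term is at most $Ce^{-d\omega_0}\ln N$. The propagator bound gives $\max|E_{ik}|\le CN^Ce^{-d\omega_0}$. Since $g-\mathcal IG=(g-\mathcal Ig)+\mathcal IE$, Eq. (14) follows from Lemma 4 and Eq. (10).

Given $\gamma<\pi\Theta/2$, choose $d<\Theta$ and $\vartheta$ with $(1-\vartheta)\pi d/2>\gamma$. Then choose $w_*$ and $\lambda$ to satisfy Eq. (13), and insert $n=2N+1$. ∎

### 6.5 Dependence on the $Q^2$ steps

Let the $b_i$ be constant. On each flavor interval, $M(t)=\sum_p\alpha_s(t)^pM_p$ is a finite sum. The first part of Lemma 5 applies to each order separately, and $|\ln u_k|\le CN$. Hence $\|M_p\|\le CN$.

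Choose a step $\Delta t$, independent of $N$, such that $\alpha_s$ is analytic and bounded on disks of radius $2\Delta t$ around the points of the interval. The propagator is bounded by $e^{CN}$ on each disk. Its Taylor polynomial of degree $k$ therefore has an error of at most $e^{CN}2^{-k}$ within one step. A degree $k=O(N)$ makes this error smaller than $e^{-N}$. By Lemma 5, the total error after the fixed number of steps is at most $CN^Ce^{-N}$, so Eq. (14) remains valid.

If $G_k$ and $a_{p,j}$ are the Taylor coefficients of $G$ and $\alpha_s^p$, then

$$
(k+1)\,G_{k+1}=\sum_pM_p\sum_{j\le k}a_{p,j}\,G_{k-j}.
$$

Each coefficient costs $O(n^2)$ operations, so one evolution costs $O(n^3)$. Assembling the $M_p$ from Eq. (11) costs $O(n^4)$. These counts assume exact arithmetic and unit cost for evaluating scalar functions.

### 6.6 Relative accuracy at large $x$

Let $q$ be a light quark whose exponent $\beta=\beta_q$ is the smallest of all, as for a favored FF. Assume that $f_q(u,t_0)=(c_0+o(1))u^\beta$ with $c_0\ne0$, and put $s(t)=\int_{t_0}^tA_q$. Assume also that a heavy quark entering at $t_h$ has an exponent of at least $\beta+s(t_h)$.

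Choose any $0<\eta\le\min(\beta,\frac12)$ and take $b_j(t)=\beta-\eta+s(t)$. For a heavy quark, keep $b_j$ at its threshold value until $t_h$. Condition (E) holds, because $A_j\ge A_q$ for every active parton (Appendix A).

In the proof of Lemma 1, the terms with $k\ge1$ gain at least a factor $u^{1/2}$ by Eq. (16). The term with $k=0$ then gives

$$
f_q(u,t)=\Big[c_0\,e^{\int B_q-\gamma_Es}\,\frac{\Gamma(\beta+1)}{\Gamma(\beta+s+1)}+o(1)\Big]u^{\beta+s}\qquad(u\to0).
$$

Consequently, there is an $x_1<1$, independent of $n$, such that

$$
\big|D_q^{(n)}/D_q-1\big|\le Ce^{-\gamma n/\ln n}(1-x)^{-\eta}\qquad(x_1\le x<1).
$$

The relative error is thus at most $Ce^{-\gamma n/(2\ln n)}$ down to $1-x=e^{-\gamma n/(2\eta\ln n)}$.

### 6.7 Proof of Theorem 2

We construct many independent inputs that fit into $\mathcal B$ and remain distinguishable after the evolution. The constant $\sigma$ is chosen with $\max_i(1,-\alpha_i)<\sigma<a$.

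*Test functions.* Let $\Omega$ be large and $c_R=1+\ln R_0$. Put

$$
z_k=\ln(c_R+\ln^2\Omega)+\pi k/\Omega,\qquad V_k=e^{z_k}-c_R,\qquad k=1,\dots,J .
$$

Here, $J$ is the largest integer with $V_J\le\Omega/\ln\Omega$, so that $J=(1+o(1))(\Omega/\pi)\ln\Omega$. For $V\ge0$, define

$$
\psi_k(V)=\frac{\operatorname{sinc}\big(\Omega[\ln(V+c_R)-z_k]/\pi\big)}{V+c_R}.
$$

Then $|\psi_k|\le1$ and $\psi_k(V_l)=\delta_{kl}/(V_k+c_R)$. The first two derivatives of $\psi_k$ are bounded by $C\Omega^2$. For real coefficients $e_{ik}$ and $e'_{ik}$ whose largest modulus is $1$, let

$$
\Phi_i(x)=x^{\alpha_i}(1-x)^{\beta_i+2}\sum_{k=1}^J\Big[e_{ik}(1-x)\,\psi_k\big(\ln\tfrac1x\big)+e'_{ik}\,x\,\psi_k\big(\ln\tfrac1{1-x}\big)\Big].
$$

*They fit into $\mathcal B$.* The Fourier integral of the sinc function and Euler's integral for $\Gamma$ give

$$
\psi_k(V)=\int_0^\infty\chi_k(p)\,e^{-c_Rp}\,e^{-pV}dp,\qquad
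\chi_k(p)=\frac1{2\Omega}\int_{-\Omega}^{\Omega}\frac{e^{i\omega z_k}p^{i\omega}}{\Gamma(1+i\omega)}\,d\omega .
$$

The function $\chi_k$ is real. Since $|\Gamma(1+i\omega)|^{-2}=\sinh(\pi\omega)/(\pi\omega)\le e^{\pi|\omega|}$, we have $|\chi_k|\le e^{\pi\Omega/2}$.

Thus $\Phi_i$ has the integral form in Eq. (1), with a signed measure on the two half-lines $(p,3)$ and $(1,p+2)$, $p\ge0$. Its density is at most $Je^{\pi\Omega/2}e^{-c_Rp}$ in modulus. Let $D^*$ be the input whose measures have the density $e^{-c_Rp}/(4R_0^3)$ on both half-lines. For these measures, $\int R_0^{p+q}d\mu_i=\frac12$. Therefore,

$$
D^*\pm\varepsilon_0\Phi\in\mathcal B,\qquad \varepsilon_0=\frac{e^{-\pi\Omega/2}}{4R_0^3J}. \tag{18}
$$

*They are not small.* Suppose that $|e_{ik}|=1$, and take $x=e^{-V_k}$. For large $\Omega$, the terms with $e_{il}$ add up to at least $2/\Omega$ in modulus. The terms with $e'_{il}$ add up to at most $Je^{-\ln^2\Omega}\le1/\Omega$. If instead $|e'_{ik}|=1$, the same argument applies at $1-x=e^{-V_k}$. Since $V_k\le\Omega/\ln\Omega$, we obtain

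$$
\max_i\sup_x\,x^{a+1}|\Phi_i(x)|\ge e^{-C\Omega/\ln\Omega}. \tag{19}
$$

In particular, the test functions span a space of dimension $2Jm$.

*They are not small after the evolution.* Let $\Psi$ be $\Phi$ evolved to $t_1$. On the line $\zeta=a+1+i\omega$, we have $|\hat\Psi_i|\le\|\Psi\|$. The matrix in Eq. (5) has norm at most $C\ln(2+|\omega|)$ on this line. Integrating Eq. (5) backward, we find

$$
|\hat\Phi_i(a+1+i\omega)|\le(2+|\omega|)^{C_1}\|\Psi\|
$$

with a constant $C_1$.

The function $e^{-(a+1)u}\Phi_i(e^{-u})$ and its first derivative vanish at $u=0$ and at infinity. Its second derivative has $L^1$ norm at most $CJ\Omega^2$, because the factor $(1-x)^2$ compensates the derivatives of $\ln(1-x)$. Hence we also have $|\hat\Phi_i|\le CJ\Omega^2/\omega^2$.

In the inverse transform, we use the first bound for $|\omega|\le X$ and the second for $|\omega|>X$. For $X\ge2$, this gives

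$$
\max_i\sup_x\,x^{a+1}|\Phi_i|\le CX^{C_1+1}\|\Psi\|+CJ\Omega^2/X .
$$

Take $X=e^{C_2\Omega/\ln\Omega}$, with $C_2$ so large that the last term is below half of the right side of Eq. (19). Then

$$
\|\Psi\|\ge e^{-C\Omega/\ln\Omega}. \tag{20}
$$

*Conclusion.* Given $n$, take the smallest large integer $\Omega$ with $2J\ge n$. Then $\Omega=(1+o(1))\,\pi n/(2\ln n)$.

In case (a), run the algorithm on $D^*$. It uses fewer than $2Jm$ functionals, so some normalized $\Phi$ is annihilated by all of them. The algorithm makes the same measurements and returns the same output for both inputs in Eq. (18). Its error is at least $\varepsilon_0\|\Psi\|$ for one of them.

In case (b), we use the theorem of Krein, Krasnosel'skii and Milman [19]. If $Y$ and $Y'$ are finite-dimensional subspaces of a normed space and $\dim Y'>\dim Y$, then $Y'$ contains a nonzero element whose distance from $Y$ equals its norm. Let $Y$ be the output space and $Y'$ the span of the evolved test functions, which has dimension $2Jm$ by Eq. (20). Let $\Psi$ be such an element, scaled so that its coefficients are normalized. The exact solutions for the two inputs in Eq. (18) differ by $2\varepsilon_0\Psi$, while the outputs differ by an element of $Y$. Again, one of the errors is at least $\varepsilon_0\|\Psi\|$.

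By Eqs. (18) and (20), $\varepsilon_0\|\Psi\|\ge e^{-\pi\Omega/2-o(\Omega)}$, which is the stated bound. ∎

## 7. Summary

The timelike DGLAP equations were discretized on a double exponential grid that covers all of $0<x<1$. The method is stable up to a power of the number $n$ of points, and its error is $\exp(-\gamma n/\ln n)$ for any $\gamma<\pi^2/4$. For a favored FF, the error bound vanishes at $x=1$ with a power arbitrarily close to that of the function itself. No deterministic algorithm achieves a better constant on the class $\mathcal B$, whether it uses point values, moments or any other linear data.

The scope of these statements is limited in several ways. The prefactors were not evaluated and no code was run, so the accuracy at which the method overtakes existing programs is not known. Theorem 2 is a worst-case statement on the whole interval. It does not exclude faster methods for one input given in closed form, or on a compact subinterval. The recent two-loop matching conditions [20] were not treated. Finally, the method converges to the fixed-order solution, including any negative values that this solution takes at small $x$.

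## Appendix A. Running coupling constant and soft coefficients

On each flavor interval in the perturbative region, $\alpha_s(t)$ is positive and analytic. This holds both for the expanded formulas of Ref. [1] and for the exact solution of the truncated renormalization group equation. Through NLO,

$$
A_q=2C_F\frac{\alpha_s}{2\pi}\Big\{1+\frac{\alpha_s}{2\pi}\Big[C_A\Big(\frac{67}{18}-\frac{\pi^2}{6}\Big)-\frac59N_f\Big]\Big\},\qquad A_g=\frac{C_A}{C_F}A_q .
$$

The square bracket is positive for $N_f\le6$. At three loops, the timelike coefficients equal the spacelike ones [22]. The three-loop term is positive for $N_f\le5$, and the ratio $C_A/C_F$ is unchanged [23]. Hence $A_g\ge A_q\ge0$ for active partons.

## Appendix B. Splitting functions

The timelike kernels at LO and NLO [21] and at NNLO [22] have the form (3). Their regular parts are finite sums of harmonic polylogarithms multiplied by rational functions. The rational functions have poles only at $z=0,\pm1$, and the pole at $z=0$ is at most simple. The NLO matching kernel [17] is of the same type.

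A harmonic polylogarithm is a polynomial in $\ln z$ with coefficients analytic for $|z|<1$. It is also a polynomial in $\ln(1-z)$ with coefficients analytic for $|1-z|<1$ [24]. We put $z=e^{-v}$ and use the two representations in two parts of $\Sigma_\Theta$.

In the sector, $|z|<1$, so the first representation shows that $K_{ij}$ is analytic. For $|v|\ge\frac12$, we have $|z|\le e^{-(\cos\Theta)/2}<1$. Therefore $|K_{ij}(v)|\le C(1+|v|)^ke^{\operatorname{Re}v}$ for some integer $k$, which is the required bound for every $\sigma_0>1$.

For $|v|<\frac12$, we have $|1-z|\le e^{1/2}-1<1$, and $\ln(1-z)-\ln v$ is analytic. The second representation shows that $K_{ij}$ is a polynomial in $\ln v$ whose coefficients are analytic for $|v|\le\frac12$, apart from possible poles at $v=0$. Such poles are absent, because $K_{ij}$ is integrable there. On this part of $\Sigma_\Theta$, we have $|\ln v|\le C\ln(1/|v|)$. Hence $|K_{ij}|\le C|v|^{-\eta}$ for every $\eta>0$, which proves (K) with $\kappa_{ij}=1$. If all the coefficients vanish as $v^{\kappa-1}$, the same argument gives $\kappa_{ij}=\kappa$.
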